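\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{keyexample}[theorem]{Key Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\dv}{{\dot v}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Res}{\mathrm{Res}}

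\title[Non-regular transfer factors via a central extension]{Adelic cocycles and a short proof of the formula for non-regular transfer factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bertoloni Meli, which computes the $\B(G)$-normalized transfer factors at $(G,H)$-regular semisimple elements, and of the accompanying product formula. The original argument rests on a theory of adelic $\B(G)$ for reductive groups. We replace that theory by a central extension by $\Gm$ on which the endoscopic element has a logarithm. The Hasse principle is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field and $G^*$ a quasisplit connected reductive group over $F$. Kottwitz \cite{Kot14} uses Galois gerbs to enlarge the Galois cohomology of $G^*$ to a set $\B(F,G^*)$, which maps to a local set $\B(F_v,G^*)$ at each place $v$. A basic global cocycle $z$ determines an inner form $G$ of $G^*$. Together with a Whittaker datum $\w$, its localization $z_v$ singles out a transfer factor $\Delta[\w_v,z_v]$ between $G$ and any endoscopic group $H$ (\cite{Kal}, \cite{KT}). These are the factors underlying the isocrystal form of the global multiplicity formula.

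They are defined on strongly regular elements, whereas trace formulas for Shimura and Igusa varieties involve all $(G,H)$-regular elements. Langlands and Shelstad \cite[\S2.4]{LS90} extend transfer factors to such elements by a limit. Bertoloni Meli evaluated this limit, locally and globally \cite[Theorems 1.1 and 3.5, Corollary 3.10]{BM}. We reprove his result.

\begin{theorem}[Informal version of Theorem \ref{local} and Corollary \ref{global}]\label{main}
Assume that $G_{\der}$ is simply connected.
\begin{enumerate}
\item At every place $v$, the continuous extension of $\Delta[\w_v,z_v]$ is
\[
\Delta[\w_v,z_v](\gamma_H,\gamma)=\Delta[\w_v](\gamma_H,\gamma^*)\,\langle \inv[z_v](\gamma^*,\gamma),s\rangle^{-1},
\]
where $\gamma^*$ is any transfer of $\gamma$ to $G^*(F_v)$.
\item The product of these factors is the extension of the canonical adelic transfer factor. On related pairs in $H(F)\times G(\A_F)$ it equals $\langle\obs(\gamma),s\rangle^{-1}$.
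\end{enumerate}
\end{theorem}

For strongly regular elements, part (2) is due to Kaletha and Ta\"ibi \cite[Proposition 4.3.2]{KT}. They use the cohomology of Kottwitz's gerbs $\E_1$ and $\E_2$ with coefficients in tori. In \cite{BM}, where $G$ is also assumed to satisfy the Hasse principle, this cohomology is developed for all reductive groups. That requires a new cohomological formalism, a finiteness theorem for localization, and a diagram comparing the gerbs. For the rigid normalization, Bertoloni Meli and Shin \cite[\S2.5]{BMS} deduce the non-regular product formula from the strongly regular one and a lemma of Arthur \cite[Lemma 4.1]{Art}. We use none of these results.

Our proof of (2) is based on the following observation. The element $s$ is a Galois-invariant homomorphism $\pi_1(I)\to\C^\times$, where $I$ is the centralizer of $\gamma^*$. If $s=\exp(2\pi i\lambda)$ for an invariant homomorphism $\lambda:\pi_1(I)\to\C$, then the pairing of a basic class with $s$ can be read off from its Newton point. After the usual reduction to tori, we pull back the exponential sequence along $s$. This gives an extension by $\Gm$ on which such a $\lambda$ exists, and the adelic cocycle lifts to it. The Newton points of the lift form a finitely supported family, so almost all local terms are $1$. Their sum computes $\langle\obs(\gamma),s\rangle$.

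For ordinary Galois cohomology, it is well known that Kottwitz's pairing can be computed from central extensions by $\Gm$ and Brauer invariants; see \cite{CTX} and, for a recent account, \cite{Dhi}. What we add is the logarithm $\lambda$, which handles nonzero Newton points and $s$ of infinite order.

For (1) we take a limit along a fundamental torus, as \cite{BM} does. There the torus is found by classifying pairs consisting of an extended pure inner twist and a conjugacy class, and by lifting basic classes to fundamental tori. We observe that the Galois cohomology of the adjoint group of $I$ suffices, which reduces the proof to two paragraphs.

The paper is arranged as follows. In \S\ref{s:cocycles} we prove a reciprocity law for adelic cocycles, and in \S\ref{s:factors} we prove Theorem \ref{main}. The results taken from the literature are stated where they first occur. The general theory of \cite[\S2]{BM} is of independent interest and is neither used nor reproved here.

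\section{Adelic Cocycles and Reciprocity}\label{s:cocycles}

We work with cochains of finite Galois groups. For a $1$-cochain $x$ with values in a possibly non-abelian group, put $\partial x(\sigma,\tau)=x_\sigma\,\sigma(x_\tau)\,x_{\sigma\tau}^{-1}$. If $\partial x$ takes central values, it is a $2$-cocycle. We write $e(t)=\exp(2\pi i t)$.

\begin{setup}
Let $K/F$ be a finite Galois extension of number fields, with group $\Gamma$ of order $n$. Let $V_K$ be the set of places of $K$, let $\Z[V_K]_0\subset\Z[V_K]$ be the subgroup of elements of degree zero, and let $C_K=\A_K^\times/K^\times$.

Above each place $v$ of $F$ fix $\dv\in V_K$, with decomposition group $\Gamma_v$ of order $n_v$. Fix a cocycle $\xi_v\in Z^2(\Gamma_v,K_\dv^\times)$ in the local fundamental class. We write $N$ and $N_v$ for the norms of $\Gamma$ and $\Gamma_v$, and $\pr_v$ for restriction of an adelic cochain to $\Gamma_v$ followed by projection to $K_\dv$.

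For a $K$-algebra $R$, let $D(R)$ be the group of all maps $V_K\to R^\times$. Let $\iota_v:K_\dv^\times\to D(K_\dv)$ be the inclusion of the maps supported at $\dv$. We fix a cocycle $\xi\in Z^2(\Gamma,D(\A_K))$ coming from Tate's canonical class (\cite{Tat}, \cite[\S6.2 and (7.7)]{Kot14}). It has two properties.
\begin{itemize}
\item[(T1)] For fixed $\sigma,\tau$, the ideles $\xi(\sigma,\tau)(w)$ with $w\in V_K$ all have the same class $\ov\xi(\sigma,\tau)\in C_K$. The cocycle $\ov\xi$ represents the global fundamental class, which has order $n$.
\item[(T2)] For each $v$ there is a cochain $d_v:\Gamma_v\to D(K_\dv)$ with $\pr_v(\xi)\,\partial d_v=\iota_v(\xi_v)$.
\end{itemize}
\end{setup}

Let $I$ be a connected reductive $F$-group split by $K$, with center $Z_I$. For $\nu=\sum_w\nu_w\otimes w\in X_*(Z_I)\otimes\Z[V_K]$ and $h\in D(R)$, put
\[
\nu(h)=\prod_w\nu_w(h(w))\in Z_I(R),\qquad \deg\nu=\sum_w\nu_w .
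\]
Only finitely many $\nu_w$ are nonzero. If $\nu$ is $\Gamma$-invariant, then $h\mapsto\nu(h)$ is Galois equivariant.

\begin{definition}
An \emph{adelic cocycle} in $I$ is a pair $b=(\nu,x)$, where $\nu\in (X_*(Z_I)\otimes\Z[V_K])^\Gamma$ and $x:\Gamma\to I(\A_K)$ satisfies $\partial x=\nu(\xi)$. Its \emph{degree} is $\deg\nu$. Its \emph{localization} at $v$ is
\[
b_v=\bigl(\nu_\dv,\ \nu(d_v)\,\pr_v(x)\bigr).
\]
\end{definition}

By (T2), $b_v$ is a pair $(\mu,y)$ with $\mu\in X_*(Z_I)^{\Gamma_v}$ and $\partial y=\mu(\xi_v)$. Such a pair is a basic cocycle of the local gerb, evaluated on a section, so it has a class in $\B(F_v,I)$. By (T1),
\begin{equation}\label{eq:deg}
\partial x\equiv(\deg\nu)(\ov\xi)\pmod{Z_I(K)} .
\end{equation}
Hence in degree zero $x$ defines a class $\ov b\in H^1(\Gamma,I(\A_K)/Z_I(K))$. A surjective homomorphism of reductive groups maps center to center. It therefore pushes adelic cocycles forward, compatibly with both constructions.

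\begin{keyexample}\label{ex}
By (T1), the restriction of $\xi$ to $\Z[V_K]_0$ takes values in $K^\times$. This restriction is the cocycle defining Kottwitz's global gerb $\E_3(K/F)$. A basic cocycle of that gerb, evaluated on a section, is thus an adelic cocycle $z=(\nu,u)$ of degree zero in which $u$ takes values in $I(K)$.

Kottwitz's localization of $z$ is $z_v$. Indeed, it is defined by any solution of (T2) restricted to $\Z[V_K]_0$, and two such solutions differ by a coboundary \cite[\S7, Lemma 7.1]{Kot14}. Localization is compatible with enlarging $K$ \cite[\S10.9]{Kot14}.
\end{keyexample}

\subsection{The maps \texorpdfstring{$\kappa$ and $\beta$}{kappa and beta}}

For a torus $T$ split by $K$ and $\mu\in X_*(T)$, define a cochain with values in $X_*(T)\otimes C_K=T(\A_K)/T(K)$ by
\[
(\mu\cup\ov\xi)_\sigma=\prod_{\tau\in\Gamma}(\sigma\tau\mu)\bigl(\ov\xi(\sigma,\tau)\bigr).
\]
The cocycle identity for $\ov\xi$ gives
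\begin{equation}\label{eq:cup}
\partial(\mu\cup\ov\xi)=(N\mu)(\ov\xi).
\end{equation}
Define $\mu\cup\xi_v$ in the same way, using $\Gamma_v$. We need two maps of Kottwitz.
\begin{itemize}
\item The map $\kappa:\B(F_v,I)\to\pi_1(I)_{\Gamma_v}$ is functorial in the connected reductive $F_v$-group $I$ \cite[\S11]{Kot14}. For tori it is inverse to the isomorphism $\mu\mapsto(N_v\mu,\mu\cup\xi_v)$. So a cocycle $(\mu,y)$ in a torus satisfies
\begin{equation}\label{eq:newton}
N_v\,\kappa(\mu,y)=\mu .
\end{equation}
\item The map $\beta:H^1(\Gamma,I(\A_K)/Z_I(K))\to\pi_1(I)_\Gamma$ is functorial for surjective homomorphisms and kills classes coming from $I(K)/Z_I(K)$ \cite[Theorem 2.2]{Kot86}. For tori it is inverse to the Tate--Nakayama isomorphism: every class contains a cocycle $\mu\cup\ov\xi$ with $N\mu=0$, and $\beta$ sends it to $\mu$.
\end{itemize}
We identify $Z(\widehat I)$ with $\mathrm{Hom}(\pi_1(I),\C^\times)$.

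\subsection{Lifting through central extensions}

\begin{lemma}\label{lift}
Let $1\to Z\to I'\to I\to1$ be a central extension of connected reductive $F$-groups split by $K$. Let $b=(\nu,x)$ be an adelic cocycle of degree zero in $I$.
\begin{enumerate}
\item If $Z$ is a product of copies of $\Res_{K/F}\Gm$, then $b$ lifts to an adelic cocycle of degree zero in $I'$.
\item If $Z=\Gm$, then $b$ lifts to an adelic cocycle in $I'$, possibly of nonzero degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\Z[V_K]_0$ in case (1) and $X=\Z[V_K]$ in case (2). Put $M=X_*(Z)\otimes X$. We claim that $H^1(\Gamma,M)=0$, and that every class in $H^2(\Gamma,Z(\A_K))$ contains a cocycle $k(\xi)$ with $k\in M^\Gamma$.

In case (1), $X_*(Z)$ is free over $\Z[\Gamma]$. So $M$ and $Z(\A_K)=X_*(Z)\otimes\A_K^\times$ are induced, and both cohomology groups vanish. In case (2), $M$ is a permutation module, so $H^1(\Gamma,M)=0$. Moreover $H^2(\Gamma,\A_K^\times)=\bigoplus_vH^2(\Gamma_v,K_\dv^\times)$, where the summand at $v$ is generated by $\xi_v$. By (T2), the $v$-component of $k(\xi)$ is the class of $\xi_v^{k_\dv}$. The integers $k_\dv$ can be any finitely supported family, which proves the claim.

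Since $Z$ is a torus, the sequence $0\to X_*(Z)\to X_*(Z_{I'})\to X_*(Z_I)\to0$ is exact. Tensoring with $X$ and using $H^1(\Gamma,M)=0$, we lift $\nu$ to an invariant $\nu'\in X_*(Z_{I'})\otimes X$. Since $Z$ splits over $K$, the map $I'(\A_K)\to I(\A_K)$ is onto, by Hilbert's Theorem 90 at every place and Lang's theorem at almost every place. Lift $x$ to a cochain $x'$.

Then $\partial x'\cdot\nu'(\xi)^{-1}$ is a $2$-cocycle in $Z(\A_K)$. By the claim it equals $k(\xi)\,\partial c$ for some $k\in M^\Gamma$ and $c:\Gamma\to Z(\A_K)$. The pair $(\nu'+k,\,c^{-1}x')$ is the required lift.
\end{proof}

\subsection{The reciprocity law}

\begin{proposition}\label{recip}
Let $b$ be an adelic cocycle of degree zero in $I$, and let $s\in Z(\widehat I)^\Gamma$. Then $s(\kappa(b_v))=1$ for almost all $v$, and
\[
\prod_v s(\kappa(b_v))=s(\beta(\ov b)).
\]
\end{proposition}

\begin{proof}
There is an extension $I'\to I$ as in Lemma \ref{lift}(1) with $I'_{\der}$ simply connected \cite[Proposition 3.1]{MS}. The torus $T=I'/I'_{\der}$ has $X_*(T)=\pi_1(I')$. Pull $s$ back to this group, lift $b$ to $I'$ in degree zero, and push the lift to $T$. By functoriality of $\kappa$ and $\beta$, no term in the statement changes. So we may assume that $I=T$.

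Let $\wt T$ be the torus with cocharacter lattice
\[
X_*(\wt T)=\{(\mu,t)\in X_*(T)\times\C\;:\;s(\mu)=e(t)\},
\]
on which $\Gamma$ acts through the first coordinate. The first projection is onto and has kernel $\Z$, so $\wt T$ is an extension of $T$ by $\Gm$. The second projection $\lambda$ is $\Gamma$-invariant, and $s$ pulls back to $e\circ\lambda$. By Lemma \ref{lift}(2), $b$ lifts to an adelic cocycle $\wt b=(\wt\nu,\wt x)$ in $\wt T$. As $b$ has degree zero, $\deg\wt\nu=(0,m)$ for some $m\in\Z$. We show that both sides of the formula equal $e(m/n)$.

Applying $\lambda$ to \eqref{eq:newton} gives $n_v\,\lambda(\kappa(\wt b_v))=\lambda(\wt\nu_\dv)$. Therefore
\[
s(\kappa(b_v))=e\bigl(\lambda(\wt\nu_\dv)/n_v\bigr).
\]
This is $1$ for almost all $v$, because $\wt\nu$ has finite support. There are $n/n_v$ places $w$ above $v$, and $\lambda(\wt\nu_w)$ is the same for all of them. So the product over $v$ is $e(\lambda(\deg\wt\nu)/n)=e(m/n)$.

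Now represent $\ov b$ by $\mu\cup\ov\xi$ with $N\mu=0$, and choose a lift $\wt\mu=(\mu,t)$ of $\mu$. Then $s(\beta(\ov b))=e(t)$ and $N\wt\mu=(0,nt)$. We compute the image of $\ov b$ under the connecting map
\[
H^1(\Gamma,X_*(T)\otimes C_K)\longrightarrow H^2(\Gamma,C_K)
\]
in two ways. The lift $\wt x$ gives $m[\ov\xi]$, by \eqref{eq:deg}. The lift $\wt\mu\cup\ov\xi$ gives $nt[\ov\xi]$, by \eqref{eq:cup}. Since $[\ov\xi]$ has order $n$, we have $m\equiv nt\pmod n$. Thus $e(t)=e(m/n)$.
\end{proof}

\section{Transfer Factors at Non-Regular Elements}\label{s:factors}

Let $G^*$ be a quasisplit connected reductive group over the number field $F$, with simply connected derived group. Let $(\Psi,z)$ be an extended pure inner twist. This means that $z=(\nu,u)$ is a cocycle in $G^*$ as in Key Example \ref{ex}, and that $\Psi:G^*_{\ov F}\to G_{\ov F}$ is an isomorphism with $\Psi^{-1}\circ\sigma(\Psi)=\Int(u_\sigma)$. We inflate $z$ and $z_v$ to larger finite Galois extensions whenever necessary.

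Fix a refined endoscopic datum $(H,s,\eta)$, so that $s\in Z(\widehat H)$ is Galois invariant, and an extension ${}^L\eta$ of $\eta$. Fix also an $F$-splitting of $G^*$ and a nontrivial character of $\A_F/F$. These determine a Whittaker datum $\w$.

\subsection{The invariants}

Over an algebraic closure, $\eta$ determines the \emph{admissible} embeddings of maximal tori of $H$ into $G^*$. They are stable under conjugation by $H$ and by $G^*$. Their composites with $\Psi$ are the admissible embeddings into $G$. Over $k=F$ or $F_v$, every maximal $k$-torus of $H$ has an admissible embedding into $G^*$ defined over $k$ \cite[\S1.3]{LS87}.

A semisimple $\gamma_H\in H$ is \emph{related} to its images under admissible embeddings. It is \emph{$(G,H)$-regular} if every root that is trivial on such an image comes from $H$.

Suppose that $\gamma_H\in H(k)$ is $(G,H)$-regular and related to $\gamma^*\in G^*(k)$. By \cite[\S3.1, Lemma 3.2]{Kot86}, their centralizers $I_H$ and $I$ are connected, and an admissible embedding taking $\gamma_H$ to $\gamma^*$ extends to an inner twist
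\[
\varphi:I_H\to I,
\]
which is canonical up to inner automorphisms. Since the maximal tori of $I_H$ are conjugate, $\varphi$ is admissible on each of them. We obtain a Galois-invariant homomorphism
\[
s_{\gamma^*}:\pi_1(I)\xrightarrow{\varphi^{-1}}\pi_1(I_H)\to\pi_1(H)\xrightarrow{s}\C^\times ,
\]
which is written $\widehat\varphi^{-1}_{\gamma^*,\gamma_H}(s)$ in \cite{BM}.

First let $k=F_v$, and write $z_v=(\nu_\dv,y)$. Let $\gamma\in G(F_v)$ be related to $\gamma_H$, so that $\gamma=\Psi(g\gamma^*g^{-1})$ with $g\in G^*(\ov{F_v})$. Applying $\sigma$ to this equation shows that $g^{-1}y_\sigma\sigma(g)$ centralizes $\gamma^*$. Let $\inv[z_v](\gamma^*,\gamma)\in\B(F_v,I)$ be the class of
\begin{equation}\label{eq:inv}
\bigl(\nu_\dv,\ \sigma\mapsto g^{-1}y_\sigma\sigma(g)\bigr).
\end{equation}
It does not depend on $g$, which is unique up to right multiplication by $I(\ov{F_v})$. We put
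\[
\langle\inv[z_v](\gamma^*,\gamma),s\rangle=s_{\gamma^*}\bigl(\kappa(\inv[z_v](\gamma^*,\gamma))\bigr).
\]

Now let $k=F$. Let $\gamma\in G(\A_F)$ be related to $\gamma_H$, in the sense that $\gamma=\Psi(g\gamma^*g^{-1})$ with $g\in G^*(\A_K)$ for some $K$. (By \cite[Proposition 7.1]{Kot86}, it suffices that $\gamma$ be related to $\gamma_H$ at every place.) Enlarge $K$ so that it splits $I$. As before, $x_\sigma=g^{-1}u_\sigma\sigma(g)$ lies in $I(\A_K)$. Since $\partial u=\nu(\xi)$ is central, $\partial x=\nu(\xi)$. So $b=(\nu,x)$ is an adelic cocycle of degree zero in $I$. We put
\[
\obs(\gamma)=\beta(\ov b),\qquad\langle\obs(\gamma),s\rangle=s_{\gamma^*}(\obs(\gamma)).
\]
This is the definition of $\obs(\gamma)$ in \cite[\S3.1]{BM}. The Hasse principle serves there to show that $\obs(\gamma)$ detects whether the conjugacy class of $\gamma$ has a rational point. We do not need that fact.

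\begin{proposition}\label{invobs}
For $\gamma_H$, $\gamma^*$ and $\gamma\in G(\A_F)$ as above,
\[
\prod_v\langle\inv[z_v](\gamma^*,\gamma_v),s\rangle=\langle\obs(\gamma),s\rangle,
\]
and almost all factors are $1$.
\end{proposition}

\begin{proof}
Since $\nu(d_v)$ is central in $G^*$, the localization $b_v$ is the cocycle \eqref{eq:inv} formed with the $\dv$-component of $g$. Apply Proposition \ref{recip}.
\end{proof}

\subsection{Review of transfer factors}

We recall the objects that appear in the theorem. As in \cite{BM}, we use the version $\Delta_D$ of \cite[\S5]{KS12}. For the version $\Delta'$ used in \cite{KT}, the exponents $-1$ in \eqref{eq:sr}, \eqref{eq:canon} and \eqref{eq:main} become $+1$, and the proofs are the same.

Let $\Delta[\w_v]$ be the Whittaker-normalized transfer factor for $G^*$. The $\B(F_v,G)$-normalized factor is defined on related strongly regular elements by
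\begin{equation}\label{eq:sr}
\Delta[\w_v,z_v](\delta_H,\delta)=\Delta[\w_v](\delta_H,\delta^*)\,\langle\inv[z_v](\delta^*,\delta),s\rangle^{-1}.
\end{equation}
It is independent of the related element $\delta^*\in G^*(F_v)$ and is a transfer factor for $G$ \cite[Proposition 4.3.1]{KT}.

Any local transfer factor $\Delta$ for $G$ or $G^*$ has a \emph{continuous extension} to $(G,H)$-regular $\gamma_H$ and semisimple $\gamma$ \cite[\S2.4]{LS90}. It is zero on unrelated pairs. If $T_H\ni\gamma_H$ is a maximal $F_v$-torus and $j$ is an admissible embedding of $T_H$ over $F_v$ with $j(\gamma_H)=\gamma$, then
\begin{equation}\label{eq:limit}
\Delta(\gamma_H,\gamma)=\lim_{\delta_H\to\gamma_H}\Delta(\delta_H,j(\delta_H)),
\end{equation}
where $\delta_H$ runs over the strongly $G$-regular elements of $T_H(F_v)$. The limit is the same for every such $(T_H,j)$.

The \emph{canonical adelic factor} (\cite[\S7.3]{KS99}, \cite[\S4.2]{KT}) is the product of any family of local transfer factors $\Delta_v$ such that
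\begin{equation}\label{eq:canon}
\prod_v\Delta_v(\gamma_H,\gamma_v)=\langle\obs(\gamma),s\rangle^{-1},\quad\text{with almost all factors equal to }1,
\end{equation}
for strongly $G$-regular $\gamma_H\in H(F)$ related to $\gamma\in G(\A_F)$. (The obstruction for such elements is often formed in the simply connected group. That class maps to ours and has the same pairing with $s$.) Two such families differ by constants which are almost all $1$ and have product $1$. So the product of their continuous extensions is also canonical, and this is the extension of the adelic factor.

\subsection{Computation of the factors}

We begin with $G^*$. Let $j:T_H\to T^*\subset G^*$ be admissible and defined over $F_v$, and put $\delta^*=j(\delta_H)$. After a choice of $a$-data and $\chi$-data, the definition of the transfer factor (\cite[\S3]{LS87}, \cite[\S5]{KS12}) reads
\begin{equation}\label{eq:qs}
\Delta[\w_v](\delta_H,\delta^*)=\epsilon_v\,\Delta_{I,v}\;\theta_v(\delta^*)\prod_\alpha\chi_\alpha\!\left(\frac{\alpha(\delta^*)-1}{a_\alpha}\right)|\alpha(\delta^*)-1|_\alpha^{1/2}.
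\end{equation}
The root number $\epsilon_v$ and the term $\Delta_{I,v}$ do not depend on $\delta_H$, and $\theta_v$ is a continuous character of $T^*(F_v)$. The product is over representatives of the Galois orbits of roots not coming from $H$, and $|\cdot|_\alpha$ is the normalized absolute value on the field of definition of $\alpha$.

The right side is continuous wherever none of these roots takes the value $1$. By \eqref{eq:limit}, formula \eqref{eq:qs} therefore holds as it stands for all $(G,H)$-regular elements of $T_H(F_v)$. The next lemma follows by the argument of \cite[Theorem 6.4.A]{LS87}, which is used for the same purpose in \cite[Lemma 3.4]{BM}.

\begin{lemma}\label{qs}
Let $j:T_H\to T^*\subset G^*$ be admissible and defined over $F$, and let $\gamma_H\in T_H(F)$ be $(G,H)$-regular. Then the numbers $\Delta[\w_v](\gamma_H,j(\gamma_H))$ are almost all $1$ and have product $1$.
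\end{lemma}

\begin{proof}
Choose global $a$-data and $\chi$-data \cite[\S6.2]{LS87}. We check the assertion for each term of \eqref{eq:qs}. The $\epsilon_v$ are the local root numbers of a virtual orthogonal Galois representation, whose global root number is $1$ \cite{FQ}. The terms $\Delta_{I,v}$ do not involve $\gamma_H$, and the assertion for them is part of \cite[Theorem 6.4.A]{LS87}.

The $\theta_v$ are the components of a character of $T^*(\A_F)/T^*(F)$, evaluated at the rational point $\gamma^*=j(\gamma_H)$. Finally, let $F_\alpha$ be the number field over which a root $\alpha$ is defined. The local orbits within the global orbit of $\alpha$ correspond to the places of $F_\alpha$. They contribute the local components of two idele class characters of $F_\alpha$, evaluated at $(\alpha(\gamma^*)-1)/a_\alpha$ and at $\alpha(\gamma^*)-1$. Both of these elements lie in $F_\alpha^\times$.
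\end{proof}

We come to the main result.

\begin{theorem}\label{local}
Let $v$ be any place of $F$. Let $\gamma_H\in H(F_v)$ be $(G,H)$-regular, and let $\gamma\in G(F_v)$ and $\gamma^*\in G^*(F_v)$ be any elements related to it. Then the continuous extension of $\Delta[\w_v,z_v]$ satisfies
\begin{equation}\label{eq:main}
\Delta[\w_v,z_v](\gamma_H,\gamma)=\Delta[\w_v](\gamma_H,\gamma^*)\,\langle\inv[z_v](\gamma^*,\gamma),s\rangle^{-1}.
\end{equation}
In particular, the right side is independent of $\gamma^*$. Extended by zero to unrelated pairs, it is a transfer factor in the sense of \cite[\S2.4]{LS90}.
\end{theorem}

\begin{proof}
Write $\gamma=\Psi(g\gamma^*g^{-1})$. We have two inner twists of $I$, namely $\varphi^{-1}:I\to I_H$ and the map $\psi=\Psi\circ\Int(g)$ onto the centralizer of $\gamma$. Let $T^*\subset I$ be the preimage of a fundamental torus of $I/Z_I$, that is, of a maximal $F_v$-torus of least split rank. It contains $\gamma^*$ and is a maximal torus of $G^*$. By \cite[Lemma 10.2]{Kot86}, the map
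\[
H^1(F_v,T^*/Z_I)\to H^1(F_v,I/Z_I)
\]
is surjective. So after composing each of our two twists with an inner automorphism of $I$, we may assume that both of their cocycles take values in $T^*/Z_I$. This only changes the choices of $\varphi$ and $g$. Now $\varphi^{-1}$ and $\psi$ are defined over $F_v$ on $T^*$. Moreover $\psi^{-1}\circ\sigma(\psi)=\Int(g^{-1}y_\sigma\sigma(g))$ and $\nu_\dv$ is central, so \eqref{eq:inv} is a cocycle in $T^*$. Call it $c$.

For strongly regular $\delta^*\in T^*(F_v)$, put $\delta_H=\varphi^{-1}(\delta^*)$ and $\delta=\psi(\delta^*)$. By definition, $c$ represents $\inv[z_v](\delta^*,\delta)$ in $\B(F_v,T^*)$ and $\inv[z_v](\gamma^*,\gamma)$ in $\B(F_v,I)$. Also $s_{\delta^*}$ is the pullback of $s_{\gamma^*}$ to $X_*(T^*)$. By functoriality of $\kappa$, formula \eqref{eq:sr} becomes
\[
\Delta[\w_v,z_v](\delta_H,\delta)=\Delta[\w_v](\delta_H,\delta^*)\,\langle\inv[z_v](\gamma^*,\gamma),s\rangle^{-1}.
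\]
Let $\delta^*$ tend to $\gamma^*$. Applying \eqref{eq:limit} to the admissible embeddings $\psi\circ\varphi$ and $\varphi$ of $T_H=\varphi^{-1}(T^*)$ gives \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{global}
The factors \eqref{eq:main} satisfy \eqref{eq:canon} for every $(G,H)$-regular $\gamma_H\in H(F)$ and every related $\gamma\in G(\A_F)$. Their product over all places is the extension of the canonical adelic transfer factor.
\end{corollary}

\begin{proof}
Let $\gamma^*\in G^*(F)$ be the element used to define $\obs(\gamma)$. By Theorem \ref{local} and Proposition \ref{invobs}, the first assertion holds provided that the numbers $\Delta[\w_v](\gamma_H,\gamma^*)$ are almost all $1$ and have product $1$.

Choose a maximal $F$-torus of $H$ containing $\gamma_H$ and an admissible embedding $j$ of it into $G^*$ over $F$. Lemma \ref{qs} gives the required property for $\gamma_0^*=j(\gamma_H)$. To pass to $\gamma^*$, apply Theorem \ref{local} to the trivial twist of $G^*$:
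\[
\Delta[\w_v](\gamma_H,\gamma^*)=\Delta[\w_v](\gamma_H,\gamma_0^*)\,\langle\inv[1](\gamma_0^*,\gamma^*),s\rangle^{-1}.
\]
The elements $\gamma_0^*$ and $\gamma^*$ are conjugate in $G^*(K)$ for large $K$. The cocycle defining their obstruction thus has $K$-rational values and is killed by $\beta$. By Proposition \ref{invobs}, the last factors are almost all $1$ and have product $1$. This proves the first assertion.

In particular \eqref{eq:canon} holds for strongly regular elements, so the family $\Delta[\w_v,z_v]$ defines the canonical adelic factor. By Theorem \ref{local}, the factors \eqref{eq:main} are the continuous extensions of this family, and the second assertion follows.

It may happen that no strongly $G$-regular element of $H(F)$ is related to an element of $G(\A_F)$, in which case the adelic factor is taken to be zero. Then some place has no related strongly regular pair \cite[Lemma 4.2.1]{KT}. By the proof of Theorem \ref{local}, it has no related $(G,H)$-regular pair either, so our product is zero as well.
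\end{proof}

\end{document}
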